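\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
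\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Deformed mass as an average of projected masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the deformed mass of an object as a weighted average of additive functions of its cohomology objects, taken over all the hearts of a pre-stability condition. The two-sided triangle inequality of Halpern-Leistner and Robotis then follows from the long exact cohomology sequence, with optimal constants. The same argument sharpens their estimate for filtrations. We also give short proofs of their theorems on the continuity of mass measures and on embedding the space of stability conditions into a space of measures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stability condition in the sense of Bridgeland \cite{Br} decomposes each object $E$ of a triangulated category $\cD$ into semistable factors $G_i$ of phases $\theta_i$. Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} used this decomposition to define the \emph{deformed mass} $m^t(E)=\sum_i|Z(G_i)|e^{t\theta_i}$, where $t\in\bR$. Its basic property is subadditivity in exact triangles, which underlies its use in categorical dynamics \cite{Ik} and in compactifying spaces of stability conditions \cite{BDL,HLRaug}.

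The existing proof of this property is delicate. Ikeda \cite[Prop.~3.3]{Ik} reduced it to a comparison of Harder--Narasimhan polygons. Halpern-Leistner and Robotis \cite{HLR} found a gap in that comparison and closed it by an induction on plane polygonal paths with several cases. They also bounded the failure of additivity from above. Our main purpose is to give a short proof of their two-sided inequality \cite[Thm.~D]{HLR}, in a slightly stronger form.

\begin{introthm}[= Theorem \ref{T:triangle}]\label{T:A}
Fix a pre-stability condition on $\cD$ and $a,t\in\bR$. Every exact triangle $E\to F\to G\to E[1]$ satisfies
\[
0\le m^t(E)+m^t(G)-m^t(F)\le(1+e^{-t})\,m^t(G^{>a})+(1+e^{t})\,m^t(E^{\le a}).
\]
\end{introthm}

The superscripts denote truncation by phase. In \cite{HLR} both coefficients are $1+e^{|t|}$, and those above cannot be lowered (Remark \ref{R:sharp}).

The idea is to use all the hearts $\cP(b,b+1]$ at once. On each of them, $\Im(e^{-i\pi b}Z)$ is additive and non-negative, so it behaves like the dimension of a vector space. Let $p_b(E)$ be its value on the cohomology object of $E$ in that heart. The long exact sequence gives both bounds of Theorem \ref{T:A} at the level of $p_b$. It remains to integrate, because
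\begin{equation}\label{E:intro}
m^t(E)=\frac{t^2+\pi^2}{\pi(1+e^{-t})}\int_\bR e^{tb}\,p_b(E)\,\dd b .
\end{equation}

The method applies equally well to longer filtrations.

\begin{introthm}[= Theorem \ref{T:filtration}]\label{T:B}
Let $F_i\to E_i\to E_{i-1}$, for $1\le i\le n$, be exact triangles with $E_0=0$ and $E_n=E$. For $t\in\bR$ and $a_1\le\dots\le a_{n-1}$,
\[
0\le\sum_{i=1}^n m^t(F_i)-m^t(E)\le\sum_{j=1}^{n-1}\Big((1+e^{-t})\,m^t(F_j^{>a_j})+(1+e^t)\,m^t(F_{j+1}^{\le a_j})\Big).
\]
\end{introthm}

This strengthens \cite[Thm.~6.1]{HLR}, which has $F_j^{>a_j-\epsilon}$ in place of $F_j^{>a_j}$, for $0<\epsilon<1$, and a constant depending on $n$, $\epsilon$ and $t$.

Finally, we reprove \cite[Thms.~A, B and C]{HLR}. These concern the mass measure $\dd m_{\sigma,E}$ and the log central charge $\ell^t_\sigma(E)$, viewed as functions of the stability condition $\sigma$. We write $\fd$ for the set of isomorphism classes of non-zero objects, and $\sM$ for the set of non-zero finitely supported non-negative measures on $\bR$. Definitions are recalled in Sections \ref{S:definitions} and \ref{S:measures}.

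\begin{introthm}[= Theorems \ref{T:continuity}, \ref{T:injective} and \ref{T:embedding}]\label{T:C}
\leavevmode
\begin{enumerate}
\item For $E\in\fd$, a topological space $\Omega$ and a continuous $f:\Omega\times\bR\to\bR$, the integral $\int f(\omega,\theta)\,\dd m_{\sigma,E}(\theta)$ depends continuously on $(\omega,\sigma)$.
\item The maps $\dd m:\Stab(\cD)\to\sM^\fd$ (weak topology), $\ell^t:\Stab(\cD)\to\bC^\fd$ and $\overline\ell{}^t:\Stab(\cD)/\bC\to\bC^\fd/\bC$ are continuous and injective.
\item Under the support property, $\dd m$ is a topological embedding for the strong topology.
\end{enumerate}
\end{introthm}

Our proof of (2) uses the equality case of Theorem \ref{T:A} and needs no finite length hypothesis. Our proof of (3) uses compactness in place of a wall-and-chamber decomposition. For (1) we only shorten the argument of \cite{HLR}.

The ingredients of the method have precedents. At $t=0$, formula \eqref{E:intro} is the Cauchy--Crofton formula for the length of a plane path \cite{Sa}. Its counterpart for flat surfaces, which averages over directional foliations, is used in \cite{DLR}. The term \emph{projected mass} is borrowed from Polishchuk's work on abelian surfaces \cite{Po}, and we claim no novelty for measuring cohomology objects by one real component of the central charge. The expression of the failure of additivity through the rank of the connecting morphism is familiar from the Morse inequalities, and appears for abstract rank functions in Chuang--Lazarev \cite[\S2]{CL}. Those authors invoke Ikeda's inequality to show that mass is a rank function, whereas we obtain the inequality from ranks. We know of no earlier source for the weighted formula \eqref{E:intro} or for its application to Theorems \ref{T:A} and \ref{T:B}. No result of \cite{Ik} or \cite{HLR} is used below.

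\section{Definitions}\label{S:definitions}

Let $\cD$ be a triangulated category.

\begin{defn}[\cite{Br}]
A \emph{pre-stability condition} $\sigma=(Z,\cP)$ consists of a homomorphism $Z:\mathrm K_0(\cD)\to\bC$ and full additive subcategories $\cP(\theta)$, for $\theta\in\bR$, subject to the following conditions.
\begin{enumerate}
\item $Z(A)\in\bR_{>0}\,e^{i\pi\theta}$ for $0\ne A\in\cP(\theta)$.
\item $\cP(\theta+1)=\cP(\theta)[1]$, and $\Hom(\cP(\theta),\cP(\theta'))=0$ for $\theta>\theta'$.
\item Each $E\neq0$ admits exact triangles $E_{i-1}\to E_i\to G_i$, for $1\le i\le n$, with $E_0=0$, $E_n=E$, $0\ne G_i\in\cP(\theta_i)$ and $\theta_1>\dots>\theta_n$.
\end{enumerate}
\end{defn}

The $G_i$ are unique up to isomorphism and are called the \emph{Harder--Narasimhan (HN) factors} of $E$. We put $\phi^+(E)=\theta_1$ and $\phi^-(E)=\theta_n$.

\begin{defn}
The \emph{mass measure} and the \emph{deformed mass} of $E$ are
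\[
\dd m_{E}=\sum_i|Z(G_i)|\,\delta_{\theta_i},\qquad m^t(E)=\int_\bR e^{t\theta}\,\dd m_E(\theta).
\]
Both vanish for $E=0$. The \emph{mass} is $m=m^0$. A subscript $\sigma$ is added when $\sigma$ varies.
\end{defn}

For an interval $I$, let $\cP(I)$ be the full subcategory of objects whose HN phases all lie in $I$. We use the following standard facts \cite[\S3]{Br}, \cite[Thm.~1.3.6]{BBD}. For each $b\in\bR$, the category $\cP(b,\infty)$ is the aisle of a bounded t-structure with abelian heart $\cA_b=\cP(b,b+1]$. Its truncation triangle $E^{>b}\to E\to E^{\le b}$ separates the HN factors of phase $>b$ from those of phase $\le b$. The functor
\[
H_b:\cD\to\cA_b,\qquad H_b(E)=(E^{>b})^{\le b+1},
\]
sends exact triangles to long exact sequences, and the HN factors of $H_b(E)$ are those of $E$ with phase in $(b,b+1]$. The shift is an equivalence $\cA_b\to\cA_{b+1}$, and $H_{b+1}(E[1])\cong H_b(E)[1]$ naturally in $E$.

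\section{Triangle inequalities by projection}\label{S:triangle}

In this section and the next, $\sigma$ is a fixed pre-stability condition and $t\in\bR$. For $A\in\cA_b$, put
\[
r_b(A)=\Im\big(e^{-i\pi b}Z(A)\big).
\]
The function $r_b$ is additive on short exact sequences. It is non-negative, because the HN phases of $A$ lie in $(b,b+1]$. Hence it cannot increase on passing to a subobject or a quotient. Note also that $r_{b+1}(A[1])=r_b(A)$.

\begin{defn}
The \emph{projected mass} of $E\in\cD$ at $b\in\bR$ is $p_b(E)=r_b(H_b(E))$.
\end{defn}

Let $s(x)=\sin(\pi x)$ for $0\le x\le1$, and $s(x)=0$ otherwise. Summing over HN factors gives
\begin{equation}\label{E:p}
p_b(E)=\int_\bR s(\theta-b)\,\dd m_E(\theta).
\end{equation}
Thus $p_b(E)$ is a continuous, compactly supported function of $b$, and $p_b(E[1])=p_{b-1}(E)$. Since $p_b$ only sees phases in $(b,b+1)$,
\begin{equation}\label{E:local}
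p_b(E)=p_b(E^{>a})\quad\text{if }b\ge a,\qquad\quad p_{b-1}(E)=p_{b-1}(E^{\le a})\quad\text{if }b\le a.
\end{equation}

\begin{lem}\label{L:average}
Let $\kappa=\int_0^1e^{-tx}\sin(\pi x)\,\dd x>0$. For $E\in\cD$ and $k\in\bZ$,
\[
\frac1\kappa\int_\bR e^{tb}\,p_{b+k}(E)\,\dd b=e^{-kt}\,m^t(E).
\]
\end{lem}

\begin{proof}
The substitution $x=\theta-b-k$ gives $\int_\bR e^{tb}s(\theta-b-k)\,\dd b=\kappa\,e^{-kt}e^{t\theta}$. Now sum over the HN factors of $E$, using \eqref{E:p}.
\end{proof}

One computes $\kappa=\pi(1+e^{-t})/(t^2+\pi^2)$, which gives \eqref{E:intro}, but only its positivity matters. To \emph{average} an inequality will mean to multiply it by $\kappa^{-1}e^{tb}$ and integrate over $b\in\bR$.

\begin{lem}\label{L:defect}
Let $E\to F\to G\xrightarrow{\delta}E[1]$ be an exact triangle, and put $\rho_b=r_b(\im H_b(\delta))$. Then
\[
p_b(E)+p_b(G)-p_b(F)=\rho_b+\rho_{b+1}\qquad\text{and}\qquad0\le\rho_b\le\min\{p_b(G),\,p_{b-1}(E)\}.
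\]
\end{lem}

\begin{proof}
The long exact sequence gives an exact sequence in $\cA_b$:
\[
0\to\im H_b(\delta[-1])\to H_b(E)\to H_b(F)\to H_b(G)\to\im H_b(\delta)\to0.
\]
Its first term is $(\im H_{b+1}(\delta))[-1]$, on which $r_b$ takes the value $\rho_{b+1}$. Additivity of $r_b$ gives the equality. The bounds hold because $\im H_b(\delta)$ is a quotient of $H_b(G)$ and a subobject of $H_b(E[1])$.
\end{proof}

\begin{thm}\label{T:triangle}
For every exact triangle $E\to F\to G\to E[1]$ and every $a\in\bR$,
\[
0\le m^t(E)+m^t(G)-m^t(F)\le(1+e^{-t})\,m^t(G^{>a})+(1+e^{t})\,m^t(E^{\le a}).
\]
\end{thm}

\begin{proof}
By Lemma \ref{L:defect} and \eqref{E:local}, we have $\rho_b\le p_b(G^{>a})$ for $b\ge a$ and $\rho_b\le p_{b-1}(E^{\le a})$ for $b\le a$. So $0\le\rho_b\le p_b(G^{>a})+p_{b-1}(E^{\le a})$ for all $b$. Adding this inequality at $b$ and at $b+1$ gives
\[
0\le p_b(E)+p_b(G)-p_b(F)\le p_b(G^{>a})+p_{b+1}(G^{>a})+p_{b-1}(E^{\le a})+p_b(E^{\le a}).
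\]
Average, using Lemma \ref{L:average}.
\end{proof}

\begin{rem}\label{R:sharp}
Let $0\ne A\in\cP(\theta)$ and consider the triangle $A\to0\to A[1]$. The middle expression in Theorem \ref{T:triangle} is $(1+e^t)m^t(A)=(1+e^{-t})m^t(A[1])$. The upper bound is attained by its first term alone when $a<\theta$, and by its second term alone when $a\ge\theta+1$. Hence both coefficients are optimal.
\end{rem}

\subsection{The case of equality}

The following consequence will be used in Section \ref{S:measures}. For a triangle with semistable middle term it is proved by other means in \cite[\S3]{BDL}. See also \cite[Prop.~2.13]{HKKP} for criteria for equality and strict inequality at $t=0$.

\begin{cor}\label{C:equality}
Let $E_{i-1}\to E_i\to G_i$, for $1\le i\le n$, be exact triangles with $E_0=0$ and $E_n=E$. If $m^t(E)=\sum_im^t(G_i)$ for some $t$, then $\dd m_E=\sum_i\dd m_{G_i}$.
\end{cor}

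\begin{proof}
Put $\nu=\sum_i\dd m_{G_i}-\dd m_E$ and
\[
h(b)=\int_\bR s(\theta-b)\,\dd\nu(\theta)=\sum_ip_b(G_i)-p_b(E).
\]
The function $h$ is continuous, is non-negative by Lemma \ref{L:defect}, and has average zero by Lemma \ref{L:average}. Therefore $h=0$. If $\nu\neq0$, let $\theta$ be the largest point of its finite support. For $b$ slightly less than $\theta$ we get $h(b)=\nu(\{\theta\})\sin(\pi(\theta-b))\ne0$, a contradiction.
\end{proof}

\section{Estimates for filtrations}\label{S:filtrations}

In the proof of Theorem \ref{T:triangle}, we bounded the connecting morphism by its source or by its target according to the position of $b$. For a filtration, the position of $b$ determines an index at which to switch from one bound to the other.

\begin{thm}\label{T:filtration}
Let $F_i\to E_i\to E_{i-1}\to F_i[1]$, for $1\le i\le n$, be exact triangles with $E_0=0$ and $E_n=E$. For $a_1\le\dots\le a_{n-1}$,
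\[
0\le\sum_{i=1}^n m^t(F_i)-m^t(E)\le\sum_{j=1}^{n-1}\Big((1+e^{-t})\,m^t(F_j^{>a_j})+(1+e^t)\,m^t(F_{j+1}^{\le a_j})\Big).
\]
\end{thm}

\begin{proof}
Let $\rho^i_b$ be the number that Lemma \ref{L:defect} attaches to the $i$-th triangle. Summing the equality of that lemma over the first $l$ triangles gives
\begin{equation}\label{E:telescope}
\sum_{i\le l}p_b(F_i)-p_b(E_l)=\sum_{i\le l}(\rho^i_b+\rho^i_{b+1}),\qquad0\le l\le n.
\end{equation}
Put $a_0=-\infty$ and $a_n=\infty$. Given $b$, choose $k$ with $a_{k-1}\le b<a_k$. We have $\rho^k_b\le p_b(E_{k-1})$. So \eqref{E:telescope} with $l=k-1$, followed by \eqref{E:local}, yields
\[
\sum_{i\le k}\rho^i_b\le p_b(E_{k-1})+\sum_{i<k}\rho^i_b\le\sum_{i<k}p_b(F_i)=\sum_{i<k}p_b(F_i^{>a_i}).
\]
For $i>k$ we have $b<a_{i-1}$, so $\rho^i_b\le p_{b-1}(F_i)=p_{b-1}(F_i^{\le a_{i-1}})$. Hence, for every $b$,
\[
0\le\sum_{i=1}^n\rho^i_b\le\sum_{j=1}^{n-1}\Big(p_b(F_j^{>a_j})+p_{b-1}(F_{j+1}^{\le a_j})\Big).
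\]
Insert this inequality at $b$ and at $b+1$ into \eqref{E:telescope} with $l=n$, and average.
\end{proof}

Since $m^t(F_j^{>a_j})\le m^t(F_j^{>a_j-\epsilon})$, it follows that \cite[Thm.~6.1]{HLR} holds with the constant $1+e^{|t|}$, whatever $n$ and $\epsilon$ may be.

\section{Embeddings into spaces of measures}\label{S:measures}

Now assume that $\cD$ is non-zero and essentially small. The group $\bC$ acts on pre-stability conditions: $z$ multiplies $Z$ by $e^z$ and adds $\Im(z)/\pi$ to all phases. Let $\Stab(\cD)$ be any $\bC$-invariant set of pre-stability conditions, for instance those whose categories $\cP(\theta)$ have finite length. It carries the topology of Bridgeland's generalized metric \cite[Prop.~8.1]{Br},
\begin{equation}\label{E:metric}
d(\sigma,\tau)=\sup_{E\in\fd}\max\Big\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ \Big|\log\frac{m_\sigma(E)}{m_\tau(E)}\Big|\Big\}.
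\end{equation}
For $E\in\fd$, the \emph{deformed phase} and the \emph{log central charge} are
\[
\phi^t(E)=\frac1t\log\frac{m^t(E)}{m(E)}\ \ (t\ne0),\qquad\phi^0(E)=\frac1{m(E)}\int\theta\,\dd m_E,\qquad\ell^t(E)=\log m(E)+i\pi\phi^t(E).
\]
If $E\in\cP(\theta)$, then $\phi^t(E)=\theta$ for all $t$.

The refinement of filtrations in the next proof is the one used in \cite[\S3]{HLR}, where it is credited to Bapat, Deopurkar and Licata.

\begin{thm}\label{T:continuity}
Let $E\in\fd$, let $\Omega$ be a topological space, and let $f:\Omega\times\bR\to\bR$ be continuous. Then $(\omega,\sigma)\mapsto\int f(\omega,\theta)\,\dd m_{\sigma,E}(\theta)$ is continuous on $\Omega\times\Stab(\cD)$.
\end{thm}

\begin{proof}
Fix $(\omega,\sigma)$, and let $G_i$ be the $\sigma$-HN factors of $E$, with phases $\theta_i$. Put $\epsilon=d(\sigma,\tau)$. By \eqref{E:metric}, the $\tau$-HN phases of $G_i$ lie in $[\theta_i-\epsilon,\theta_i+\epsilon]$, and for small $\epsilon$ these intervals are disjoint. Refining the $\sigma$-HN filtration of $E$ by the $\tau$-HN filtrations of the $G_i$, using the octahedral axiom, then gives the $\tau$-HN filtration of $E$. Therefore
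\[
\int f(\omega',\theta)\,\dd m_{\tau,E}(\theta)=\sum_im_\tau(G_i)\,\bar f_i,
\]
where $\bar f_i$ is a convex combination of values $f(\omega',\theta)$ with $|\theta-\theta_i|\le\epsilon$. As $(\omega',\tau)\to(\omega,\sigma)$, we have $\bar f_i\to f(\omega,\theta_i)$ by continuity of $f$, and $m_\tau(G_i)\to m_\sigma(G_i)$ by \eqref{E:metric}.
\end{proof}

\begin{cor}\label{C:joint}
For $E\in\fd$, both $m^t_\sigma(E)$ and $\phi^t_\sigma(E)$ are continuous functions of $(t,\sigma)$.
\end{cor}

\begin{proof}
For the first, take $f=e^{t\theta}$. For the second, extend $(e^{t\theta}-1)/t$ continuously to $t=0$, and let $u$ be its integral against $\dd m_{\sigma,E}/m_\sigma(E)$. Then $u$ is continuous, $1+tu>0$, and $\phi^t_\sigma(E)=u\,L(tu)$, where $L(x)=\log(1+x)/x$ and $L(0)=1$.
\end{proof}

The \emph{weak topology} on $\sM$ is the coarsest one for which $\mu\mapsto\int f\,\dd\mu$ is continuous for every continuous $f:\bR\to\bR$. It is Hausdorff. Define $\dd m(\sigma)=(\dd m_{\sigma,E})_{E\in\fd}$ and $\ell^t(\sigma)=(\ell^t_\sigma(E))_{E\in\fd}$, and let $\bC$ act on $\bC^\fd$ by simultaneous translation.

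\begin{thm}\label{T:injective}
Give $\sM$ the weak topology, and give $\sM^\fd$ and $\bC^\fd$ the product topologies. For each $t\in\bR$, the maps $\dd m:\Stab(\cD)\to\sM^\fd$ and $\ell^t:\Stab(\cD)\to\bC^\fd$ are continuous injections, and $\ell^t$ induces a continuous injection $\overline\ell{}^t:\Stab(\cD)/\bC\to\bC^\fd/\bC$.
\end{thm}

\begin{proof}
The maps $\dd m$ and $\ell^t$ are continuous by Theorem \ref{T:continuity} and Corollary \ref{C:joint}. Suppose $\ell^t(\sigma)=\ell^t(\tau)$, so that $m_\sigma=m_\tau$ and $\phi^t_\sigma=\phi^t_\tau$. Let $0\ne E\in\cP_\sigma(\theta)$, and let $G_i$ be its $\tau$-HN factors. Then
\[
m_\sigma(E)=m_\tau(E)=\sum_im_\tau(G_i)=\sum_im_\sigma(G_i).
\]
By Corollary \ref{C:equality}, $\sum_i\dd m_{\sigma,G_i}=\dd m_{\sigma,E}$. This measure is supported at $\theta$, so every $G_i$ lies in $\cP_\sigma(\theta)$. The $\tau$-phase of $G_i$ is thus $\phi^t_\tau(G_i)=\phi^t_\sigma(G_i)=\theta$, and $E\in\cP_\tau(\theta)$. By symmetry, $\cP_\sigma=\cP_\tau$. Both central charges take the value $m_\sigma(E)e^{i\pi\theta}$ on $E\in\cP_\sigma(\theta)$, and such objects generate $\mathrm K_0(\cD)$. Hence $\sigma=\tau$.

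So $\ell^t$ is injective, and so is $\dd m$, through which it factors. Finally, the definitions give $\ell^t(z\cdot\sigma)=\ell^t(\sigma)+z$, and an equivariant continuous injection induces a continuous injection of orbit spaces.
\end{proof}

\subsection{The strong topology}

We recall the finer topologies introduced in \cite[\S4]{HLR}. The \emph{strong topology} on $\sM$ is the finest one for which all the maps
\[
\pi_n:\bR^n\times\bR^n_{>0}\to\sM,\qquad(\theta_1,\dots,\theta_n,c_1,\dots,c_n)\mapsto\sum_ic_i\,\delta_{\theta_i},
\]
are continuous. Equivalently, it is the colimit of the quotient topologies on their images. It is finer than the weak topology, because $\sum_ic_if(\theta_i)$ is continuous whenever $f$ is.

The \emph{strong topology} on $\sM^\fd$ is the coarsest one that makes continuous each projection to $\sM$, with its strong topology, and also the map
\[
\Phi:\sM^\fd\to(\bR^3)^\fd,\qquad(\mu_E)_E\mapsto\big(\log\mu_E(\bR),\ \max\supp\mu_E,\ \min\supp\mu_E\big)_E.
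\]
Here $(\bR^3)^\fd$ has the uniform topology, defined by the supremum of the differences of all coordinates.

Fix a homomorphism $v:\mathrm K_0(\cD)\to\Lambda$ to a finitely generated abelian group, and a norm on $\Lambda_\bR$. The \emph{support property} for $\sigma$ says that $Z$ factors through $v$ and that, for some $C>0$, we have $|Z(A)|\ge C\|v(A)\|$ for all $\theta$ and all $A\in\cP(\theta)$.

\begin{thm}\label{T:embedding}
Suppose that every element of $\Stab(\cD)$ has the support property. Then $\dd m$ is a homeomorphism onto its image in $\sM^\fd$, for the strong topology.
\end{thm}

\begin{proof}
By \eqref{E:metric}, the map $\Phi\circ\dd m$ preserves distances, so it is an embedding. It therefore suffices to show that $\tau\mapsto\dd m_{\tau,E}$ is strongly continuous near each $\sigma$, for each $E\in\fd$.

A non-zero $\sigma$-semistable object has non-zero central charge, so its class is a non-zero lattice point of $\Lambda_\bR$. The support property thus bounds $m_\sigma$ below by a positive constant on $\fd$. By \eqref{E:metric}, there are $c,M>0$ and a compact interval $J$ such that, whenever $d(\sigma,\tau)<1$, every non-zero object has $\tau$-mass at least $c$, while $m_\tau(E)\le M$ and $\phi^\pm_\tau(E)\in J$. In particular, $E$ has at most $M/c$ HN factors for $\tau$, and $\dd m_{\tau,E}$ lies in
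\[
K=\bigcup_{1\le n\le M/c}\pi_n\big(J^n\times[c,M]^n\big).
\]
This set is compact in the strong topology and Hausdorff in the weak topology, so the two topologies agree on it. Strong continuity now follows from Theorem \ref{T:continuity}.
\end{proof}

\end{document}
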